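\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Positive expansive flows by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Artigue's theorem that a positive expansive flow on a compact metric space has only finitely many orbits, each of them periodic or singular.
\end{abstract}

\section*{Introduction}

Let $f$ be a homeomorphism of a compact metric space $X$, and suppose that for some $\alpha>0$ the forward orbits of any two distinct points are at some time at least $\alpha$ apart. Such a map is called \emph{positive expansive}, and by a theorem of Schwartzman \cite{Sch} it can exist only when $X$ is finite. Artigue \cite[Theorems 4.2 and 5.2]{Ar} found the analogue for flows: a positive expansive flow has finitely many orbits, all periodic or singular. He proved it for the positive version of the definition of Bowen and Walters \cite{BW} and, when there are singular points, for the positive version of Komuro's definition \cite{K}. The purpose of this note is to give a simpler proof of both statements (Theorems \ref{regular} and \ref{singular}).

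Our model is the proof of the discrete theorem by Coven and Keane \cite{CK}, who credit its basic idea to Boyle, Geller and Propp. We recall it in symbolic language. Cover $X$ by finitely many small balls, regard their centers as the letters of an alphabet $A$, and describe a point by a word listing balls visited by its forward iterates. An infinite word determines the point, and hence its preimage. By compactness, a fixed number $n$ of letters is enough to name a ball containing the preimage. So words can be written from right to left, each new letter being a function of the $n$ letters after it. Only $|A|^n$ words of each length arise in this way, and it follows that $X$ has at most $|A|^n$ points.

For a flow, an infinite word can determine a point only up to a small displacement along its orbit. When we go back in time these displacements may add up without bound. We do not try to control their sum. Instead, we let the time between consecutive letters be any number in an interval $[\tau,3\tau]$. The constants can be chosen so that the displacement is less than $\tau$ (Lemma \ref{rigid}), and then a backward step of length about $2\tau$ absorbs it. Hence $n$ letters again determine a preceding letter (Lemma \ref{previous}). The same count now covers the space by finitely many orbit segments, which forces every orbit to be periodic (Proposition \ref{count}).

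The argument applies to any compact positively invariant set without singular points. In Section \ref{secsing} we find one such set that meets all regular orbits, and this settles the singular case.

The proof in \cite{Ar} follows a different route. It constructs a metric adapted to the flow, proves backward Lyapunov and asymptotic stability for a Fr\'echet distance between trajectories, and obtains a periodic orbit by applying the discrete theorem to a return map of a local cross section. None of these steps is needed here. Positive expansiveness was later expressed through fields of cross sections in \cite{Ar2}, and Herrero and Jaque \cite{HJ} extended the theorem to semiflows, using \cite{Ar} as an input. Besides \cite{CK}, we borrow three classical ideas: testing expansiveness along sequences of times \cite[Theorem 3]{BW}, coding an expansive system by a finite cover \cite{KR}, and counting words as in Morse and Hedlund \cite{MH}. No result of these papers is assumed.

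\section{Expansive flows}

This section gives the definitions and turns expansiveness into a statement about sequences of times.

Let $\Phi$ be a continuous flow on a compact metric space $(X,\dist)$. A point is \emph{singular} if every $\Phi_t$ fixes it, and \emph{regular} otherwise. An \emph{orbit segment} is a set $\Phi_{[a,b]}x=\{\Phi_tx:a\le t\le b\}$. A \emph{reparameterization} is an increasing homeomorphism $h$ of $\R$ with $h(0)=0$.

\begin{df}[{\cite[Definition 5.1]{Ar}}]\label{def}
The flow is \emph{positive expansive} if to each $\epsilon>0$ there corresponds $\delta>0$ with the following property. Whenever $x,y\in X$ and a reparameterization $h$ satisfy $\dist(\Phi_{h(t)}x,\Phi_ty)<\delta$ for all $t\ge0$, some orbit segment of diameter less than $\epsilon$ contains both $x$ and $y$.
\end{df}

\begin{obs}
In the Bowen--Walters version the conclusion is instead that $y=\Phi_sx$ with $|s|\le\epsilon$. That version implies Definition \ref{def}, because $\diam\Phi_{[0,s]}x\to0$ uniformly in $x$ as $s\to0$. So it is enough to work with Definition \ref{def}.
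\end{obs}

Until the end of Section \ref{seccount}, the flow is positive expansive and $Y\subset X$ is a nonempty compact set without singular points that is \emph{positively invariant}: $\Phi_tY\subset Y$ for $t\ge0$. If the flow has no singular points, the reader may take $Y=X$.

For $\tau>0$, a \emph{$\tau$-schedule} is a finite or infinite sequence $0=t_0<t_1<\cdots$ whose gaps $t_{k+1}-t_k$ all lie in $[\tau,3\tau]$.

\begin{lemma}\label{rigid}
There are $\tau,r>0$ with the following property. If $x,y\in Y$ and two infinite $\tau$-schedules $(s_k)$, $(t_k)$ satisfy
\[
\dist(\Phi_{s_k}x,\Phi_{t_k}y)\le 2r\quad\text{for all }k\ge0,
\]
then $y=\Phi_sx$ for some $|s|<\tau$.
\end{lemma}

\begin{proof}
The continuous function $x\mapsto\diam\Phi_{[0,1]}x$ is positive on $Y$. Call its minimum $2\epsilon$ and take the corresponding $\delta$ from Definition \ref{def}. Choose $\tau>0$ such that $\dist(\Phi_tx,x)<\delta/4$ for all $x\in X$ and $t\in[0,3\tau]$. The set
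\[
C=\{(x,s)\in Y\times[\tau,\infty):\diam\Phi_{[0,s]}x\le\epsilon\}
\]
is closed and $s<1$ on it, so it is compact. For $(x,s)\in C$ we have $\Phi_sx\ne x$, since otherwise $\Phi_{[0,s]}x$ would be the whole orbit of $x$, whose diameter is at least $2\epsilon$. Hence there is $r\in(0,\delta/4)$ such that $\dist(\Phi_sx,x)>2r$ for all $(x,s)\in C$.

Now take $x,y,(s_k),(t_k)$ as in the statement. Let $h$ be the reparameterization that sends $t_k$ to $s_k$, is affine on each $[t_k,t_{k+1}]$ and is the identity on $(-\infty,0]$. For $t\in[t_k,t_{k+1}]$ we have $h(t)\in[s_k,s_{k+1}]$, so
\[
\dist(\Phi_{h(t)}x,\Phi_ty)<\delta/4+2r+\delta/4<\delta.
\]
By Definition \ref{def}, after exchanging $x$ and $y$ if necessary, $y=\Phi_sx$ with $s\ge0$ and $\diam\Phi_{[0,s]}x<\epsilon$. The case $k=0$ of the hypothesis gives $\dist(x,y)\le2r$. Therefore $(x,s)\notin C$, that is, $s<\tau$.
\end{proof}

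\section{Words}

Here we describe orbits by words, and show that a long word determines a letter that can be written in front of it.

Fix $\tau$ and $r$ from Lemma \ref{rigid}, and a finite set $A\subset X$ such that every point of $X$ is at distance less than $r$ from some point of $A$. A \emph{word} is a finite or infinite sequence $a_0a_1\cdots$ of elements of $A$, its \emph{letters}.

\begin{df}
A point $x\in Y$ \emph{follows} the word $a_0a_1\cdots$ if there is a $\tau$-schedule $(t_k)$ of the same length such that $\dist(\Phi_{t_k}x,a_k)\le r$ for every $k$.
\end{df}

Each point of $Y$ follows words of every length, as one sees by taking $t_k=k\tau$. By Lemma \ref{rigid} and the triangle inequality,
\begin{equation}\label{same}
\text{if $x$ and $y$ follow the same infinite word, then $y=\Phi_sx$ with $|s|<\tau$.}
\end{equation}

\begin{lemma}\label{limit}
Suppose that $x_m\in Y$ follows a word $w_m$ and that the length of $w_m$ tends to infinity. Then, along a subsequence, $x_m$ converges to a point $x\in Y$, the words $w_m$ converge letter by letter to an infinite word $w$, and $x$ follows $w$.
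\end{lemma}

\begin{proof}
The sets $Y$, $A$ and $[\tau,3\tau]$ are compact. By a diagonal argument we may assume that the points converge and that, for each $k$, so do the $k$-th letters and the $k$-th gaps of the schedules. The inequalities in the definition pass to the limit.
\end{proof}

\begin{lemma}\label{previous}
There are $n\ge1$ and a map $\sigma\colon A^n\to A$ such that, whenever $y\in Y$ follows a word $w\in A^n$,
\[
\dist(\Phi_{-t}y,\sigma(w))\le r\quad\text{for some }t\in[\tau,3\tau].
\]
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there is a word $w_n\in A^n$ for which no letter can serve as $\sigma(w_n)$. This means that for every $a\in A$ some point $y_n^a\in Y$ follows $w_n$ and satisfies $\dist(\Phi_{-t}y_n^a,a)>r$ for all $t\in[\tau,3\tau]$. Apply Lemma \ref{limit} once for each $a\in A$, passing to successive subsequences. We obtain points $y^a$ that all follow the same infinite word and satisfy
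\begin{equation}\label{far}
\dist(\Phi_{-t}y^a,a)\ge r\quad\text{for all }a\in A\text{ and }t\in[\tau,3\tau].
\end{equation}
Let $x$ be any one of these points, and choose $a\in A$ with $\dist(\Phi_{-2\tau}x,a)<r$. By (\ref{same}), $y^a=\Phi_sx$ with $|s|<\tau$. For $t=2\tau+s$ we get $t\in[\tau,3\tau]$ and $\Phi_{-t}y^a=\Phi_{-2\tau}x$, which contradicts (\ref{far}).
\end{proof}

\section{Positive expansiveness}\label{seccount}

We now count words, and deduce the theorem for flows without singular points.

\begin{prop}\label{count}
The set $Y$ is a finite union of periodic orbits.
\end{prop}

\begin{proof}
Take $n$ and $\sigma$ from Lemma \ref{previous}. Call a word of length at least $n$ \emph{admissible} if $a_k=\sigma(a_{k+1}\cdots a_{k+n})$ whenever these letters exist. In particular, all words of length $n$ are admissible. A finite admissible word is determined by its length and its last $n$ letters, so there are at most $|A|^n$ of each length. Consequently there are at most $|A|^n$ infinite admissible words, since finitely many distinct infinite words already differ in their initial parts of some common length.

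We claim that, for each $x\in Y$, some point of $\Phi_{[0,3\tau]}x$ follows an infinite admissible word. Suppose that $s\ge3\tau$ and that $\Phi_sx$ follows a finite admissible word $w$. Let $a$ be the value of $\sigma$ on the first $n$ letters of $w$. Lemma \ref{previous} gives $t\in[\tau,3\tau]$ with $\dist(\Phi_{s-t}x,a)\le r$. The point $\Phi_{s-t}x$ is in $Y$, because $s-t\ge0$, and it follows the admissible word $aw$. Start at a large time $s=T$, with any word of length $n$ followed by $\Phi_Tx$, and repeat this step until $s<3\tau$. Each step adds one letter and lowers $s$ by an amount between $\tau$ and $3\tau$. We therefore end with a point of $\Phi_{[0,3\tau]}x$ that follows an admissible word of length at least $T/(3\tau)$. Letting $T\to\infty$, the claim follows from Lemma \ref{limit}, because a limit of admissible words is admissible.

For each infinite admissible word that is followed by some point, choose one such point, and call the chosen points $z_1,\dots,z_N$. By the claim and (\ref{same}),
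\[
Y\subset\Phi_{[-4\tau,\tau]}z_1\cup\dots\cup\Phi_{[-4\tau,\tau]}z_N.
\]
So $Y$ meets only finitely many orbits. If $x\in Y$, one of these segments contains $\Phi_tx$ for arbitrarily large $t$. That segment has the form $\Phi_Ix$ for a bounded interval $I$, so $t\mapsto\Phi_tx$ is not injective. Thus $x$ is periodic, and its orbit lies in $Y$ by positive invariance.
\end{proof}

Taking $Y=X$ gives the first statement.

\begin{teo}\label{regular}
A positive expansive flow without singular points on a compact metric space has finitely many orbits, all of them periodic.
\end{teo}

\section{Singular flows}\label{secsing}

When there are singular points, it remains only to find a suitable set $Y$. As in \cite{Ar}, the starting point is that no regular orbit can remain close to a singular point for all positive time.

\begin{teo}\label{singular}
A positive expansive flow on a compact metric space has finitely many orbits, each of them periodic or singular.
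\end{teo}

\begin{proof}
Take $\delta$ from Definition \ref{def} for $\epsilon=1$. With $h$ the identity we see that, if $p$ is singular and $\dist(p,\Phi_ty)<\delta$ for all $t\ge0$, then $y=p$. In particular, distinct singular points are at least $\delta$ apart. So there are finitely many of them, and the closed balls of radius $\delta/3$ around them are disjoint. Let $V$ be the complement of the union of these balls. It is open, and $\overline V$ contains no singular point. The forward orbit of a regular point is connected and is not contained in a single ball, so it meets $V$. We may assume that there is a regular point, so that $V\ne\emptyset$.

It follows that the open sets $\Phi_{-t}V$, $t\ge1$, cover $\overline V$. By compactness there is $L\ge1$ such that every point of $\overline V$ returns to $V$ at some time in $[1,L]$. Repeating these returns, we see that the forward orbit of every point of $\overline V$ stays in
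\[
Y=\bigcup_{0\le t\le L}\Phi_t\overline V.
\]
Thus $Y$ is positively invariant. It is also compact, contains no singular point and meets every regular orbit. By Proposition \ref{count}, the regular orbits are periodic and finite in number.
\end{proof}

\end{document}
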